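\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{On line sections and twists of smooth plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A curve over a field $k$ may become a smooth plane curve of degree $d\geq4$ over a separable closure without being one over $k$. By a theorem of Badr, Bars and Lorenzo Garc\'ia, building on work of Ro\'e and Xarles, a plane model exists over an extension of degree $1$ or $3$. It exists over $k$ if the curve has a rational point, if $3\nmid d$, or if $\Br(k)[3]=0$. We give a short proof, valid over every field, from the residue theorem, Hilbert's Theorem 90 and one eigenvalue of a $3\times3$ matrix. It uses neither Brauer--Severi varieties nor the theory of central simple algebras. We also recover the description of the twists having a plane model over $k$, and the existence of twists having none.
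\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with separable closure $\kb$, and let $C$ be a curve over $k$ that is isomorphic over $\kb$ to a smooth plane curve of degree $d\geq 4$. Over which fields can $C$ be embedded in the plane? If it can be embedded over $k$, which of its twists can? Badr, Bars and Lorenzo Garc\'ia \cite{BBL} studied both questions. Their main result \cite[Corollaries 2.2, 2.3, Theorems 2.5, 2.6]{BBL} says that $C$ has a smooth plane model
\begin{enumerate}
\item[(i)] over $k$, if $C(k)\neq\emptyset$;
\item[(ii)] over some $L\subseteq\kb$ with $[L:k]\mid 3$, in all cases;
\item[(iii)] over $k$, if $d$ is prime to $3$;
\item[(iv)] over $k$, if the Brauer group of $k$ has no $3$-torsion.
\end{enumerate}
They also characterize the twists of a plane curve that are plane over $k$, and show that some twists are not.

Their proof starts from the uniqueness of the $g^2_d$, and applies a theorem of Ro\'e and Xarles \cite{RX} to place $C$ in a Brauer--Severi surface. It then uses Ch\^atelet's theorem, the correspondence with central simple algebras, the theory of their splitting fields and periods, and the exact sequence linking the Picard and Brauer groups. The extension to hypersurfaces in \cite{BB} takes the same route. Koll\'ar \cite{Ko} has shown that the necessary theory of Brauer--Severi varieties can instead be built on vector bundles.

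Here we work only with divisors on the curve. The Galois group permutes the divisors cut out by lines, and a plane model exists as soon as the class of these divisors has a fixed member. For (i), the tangent line at the rational point provides one. For (ii), we take an invariant $3\times 3$ matrix $B$ and an eigenvalue $\lambda$, and use the kernel or the image of $B-\lambda$. The resulting line and its conjugates give an invariant divisor of three times the class of a line. Comparing it with a canonical divisor proves (iii), and the same divisor gives (iv). The uniqueness of the plane model is proved along the way, and finite or imperfect fields need no separate treatment. The statements are not new, and the classical sources of the individual steps are indicated where they occur.

\subsection{Outline}
Section \ref{sec:lines} proves (i)--(iv), as Corollary \ref{cor:point} and Theorems \ref{thm:cubic}, \ref{thm:coprime} and \ref{thm:brauer}. Section \ref{sec:twists} deduces the general results of \cite{BBL} on twists. It ends with curves over $\Q$, of every degree $d\geq 6$ divisible by $3$, that have no smooth plane model over $\Q$. We do not revisit the explicit computations of \cite{BBL}, such as the equations of a Brauer--Severi surface in $\PP^9$.

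\subsection{Notation and conventions}
Curves are smooth, projective and geometrically irreducible. For $k\subseteq L\subseteq\kb$ we put $G_L=\Gal(\kb/L)$. This group acts on the left on the functions and divisors of $\Cb=C\times_k\kb$. We write $\sim$ for linear equivalence, and $\mathcal L(D)$ for the space consisting of $0$ and the functions $f\in\kb(C)^*$ with $D+\dv f\geq0$.

Throughout, we fix an embedding $\Cb\subset\PP^2_{\kb}$ with equation $F(X,Y,Z)=0$ of degree $d\geq4$. A \emph{line section} is the divisor cut on $\Cb$ by a line. We call $C$ \emph{plane over $L$} if $C\times_kL$ embeds in $\PP^2_L$. We also fix a line section $H$ consisting of $d$ distinct $\kb$-points. It exists by Bertini's theorem, because $\kb$ is infinite and a transversal intersection is \'etale over $\kb$.

We use three textbook facts.
\begin{enumerate}
\item[(A)] The line sections form a complete linear series of dimension $2$, and $(d-3)H$ is a canonical divisor \cite[Exercise III.5.5, Example II.8.20.3]{Ha}. In particular the genus is $(d-1)(d-2)/2$.
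\item[(B)] The residues of a differential sum to zero \cite[Theorem III.7.14.2]{Ha}. Hence its polar divisor cannot be a single $\kb$-point with multiplicity one.
\item[(C)] (Hilbert's Theorem 90, in Speiser's form.) If $G_L$ acts semilinearly on a $\kb$-vector space, with open stabilizers, then the fixed vectors span the space.
\end{enumerate}
To recall the proof of (C), let $v$ be fixed by $G_E$, where $E/L$ is finite Galois with basis $(e_i)$. The vectors $\sum_{\sigma\in\Gal(E/L)}\sigma(e_i)\sigma(v)$ are fixed by $G_L$, and $v$ lies in their span since the matrix $(\sigma(e_i))$ is invertible.

The Brauer group occurs only in (iv), where we take it in the form $\Br(k)=\mathrm H^2(G_k,\kb^*)$.

\section{The field of definition of a line section}\label{sec:lines}

We first recognize line sections without reference to the embedding. The use of adjoint curves made of lines is classical, cf.\ \cite[Appendix A]{ACGH}.

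\begin{lem}\label{lem:intrinsic}
A sum $D=P_1+\dots+P_d$ of distinct $\kb$-points of $\Cb$ is a line section if and only if every $D-P_i$ is the polar divisor of a function.
\end{lem}

\begin{proof}
If $D$ is cut by $\ell=0$, and $\ell'=0$ is another line through $P_i$, then $\ell'/\ell$ has polar divisor $D-P_i$.

For the converse, it suffices by B\'ezout's theorem to show that the points are collinear. Suppose, after renumbering, that $P_1,P_2,P_3$ are not. Let $f$ have polar divisor $P_1+\dots+P_{d-1}$. Take the line $P_2P_3$ and, for each $j$ with $4\leq j\leq d-1$, a line through $P_j$ missing $P_1$. By (A), these $d-3$ lines cut out the divisor of a regular differential $\eta$. It vanishes at $P_2,\dots,P_{d-1}$ but not at $P_1$. So $f\eta$ has a simple pole at $P_1$ and no other pole, contradicting (B).
\end{proof}

The second assertion below is the uniqueness of the plane model; for earlier proofs see \cite{Ka,Wi,Ch}.

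\begin{cor}\label{cor:unique}
The group $G_k$ permutes the line sections. Any embedding $\Cb\hookrightarrow\PP^2_{\kb}$ is the given one followed by a unique element of $\PGL_3(\kb)$.
\end{cor}

\begin{proof}
The condition in Lemma \ref{lem:intrinsic} is preserved by $G_k$. Thus $\sigma H\sim H$ for all $\sigma\in G_k$, and the first assertion follows from (A). A second embedding also has degree $d$, by the genus formula, so $H$ is a line section for it too, by the lemma. By (A), both embeddings are given by bases of $\mathcal L(H)$, each determined up to a common scalar.
\end{proof}

\begin{lem}\label{lem:descent}
If $G_L$ fixes a divisor $D\sim H$, then $C$ is plane over $L$. More precisely, $C$ is $L$-isomorphic to a curve $F(M(X,Y,Z))=0$, where $M\in\PGL_3(\kb)$ and the equation, suitably scaled, has coefficients in $L$.
\end{lem}

\begin{proof}
By (A) and (C), the space $\mathcal L(D)$ has a basis $f_0,f_1,f_2$ in $L(C)$. Since $D\sim H$, the $L$-morphism $(f_0:f_1:f_2)$ becomes over $\kb$ the given embedding followed by a projective transformation $M^{-1}$. It is therefore an embedding, with the stated image.
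\end{proof}

\begin{cor}\label{cor:point}
If $C$ has a $k$-rational point $P$, then $C$ is plane over $k$.
\end{cor}

\begin{proof}
The tangent line at $P$ cuts the only line section $D\geq 2P$. So $G_k$ fixes $D$, and Lemma \ref{lem:descent} applies.
\end{proof}

For the remaining statements, we lift the Galois action on line sections to the three-dimensional space $V=\mathcal L(H)$. For each $\sigma\in G_k$, choose a function $u_\sigma$ with divisor $\sigma H-H$. We let it depend only on $\sigma H$, and take $u_\sigma=1$ when $\sigma H=H$. Put $T_\sigma f=u_\sigma\,\sigma(f)$. For $f\neq0$ we have
\begin{equation}\label{eq:lift}
H+\dv(T_\sigma f)=\sigma(H+\dv f),
\end{equation}
so $T_\sigma$ is a $\sigma$-semilinear bijection of $V$. Moreover,
\begin{equation}\label{eq:cocycle}
T_\sigma T_\tau=c_{\sigma,\tau}T_{\sigma\tau},\qquad\text{where } c_{\sigma,\tau}=u_\sigma\,\sigma(u_\tau)/u_{\sigma\tau}.
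\end{equation}
The function $c_{\sigma,\tau}$ has divisor zero, so it lies in $\kb^*$.

\begin{thm}\label{thm:cubic}
There is a field $L\subseteq\kb$ with $[L:k]\mid3$ such that $G_L$ fixes a line section. In particular, $C$ is plane over $L$.
\end{thm}

\begin{proof}
The scalars in \eqref{eq:cocycle} cancel under conjugation, so $B\mapsto T_\sigma BT_\sigma^{-1}$ is a semilinear action of $G_k$ on $\End_{\kb}(V)$. Its stabilizers are open, because the open subgroup fixing $H$ and a basis of $V$ acts entrywise on matrices. By (C), the $k$-space $R$ of fixed endomorphisms spans $\End_{\kb}(V)$. Hence the scalars in $R$ form a proper subspace of $R$, and so do the elements of trace zero. A vector space is never the union of two proper subspaces, so we can choose
\[
B\in R\quad\text{non-scalar, with }\operatorname{tr}B\neq0 .
\]

As $B$ commutes with $T_\sigma$, its matrix is similar to the one obtained by applying $\sigma$ to the entries. Its characteristic polynomial is therefore a cubic over $k$. Either this cubic has a root in $k$, or it is irreducible. In the second case it is separable, since an inseparable irreducible cubic has the form $t^3-a$, whereas $\operatorname{tr}B\neq0$. In both cases $B$ has an eigenvalue $\lambda\in\kb$ such that $L=k(\lambda)$ has degree $1$ or $3$.

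The endomorphism $B-\lambda$ is singular and non-zero, so its kernel or its image is a one-dimensional subspace $\kb f$ of $V$. For $\sigma\in G_L$, the map $T_\sigma$ commutes with $B-\lambda$ and so preserves $\kb f$. By \eqref{eq:lift}, $G_L$ fixes the line section $H+\dv f$. The last assertion follows from Lemma \ref{lem:descent}.
\end{proof}

\begin{rem}
The space $R$ is a central simple algebra, and the proof is modelled on the classical splitting of such an algebra by a maximal subfield, which is invoked in \cite{RX,BBL}. Its geometric counterpart is to take the three zeros of a general vector field on a Brauer--Severi surface \cite{Ko}. A general choice requires an infinite field, and finite fields are then handled by Wedderburn's little theorem; see \cite[\S1]{Ri}. Allowing the image of $B-\lambda$ as well as its kernel is what makes both the structure theory and the general choice unnecessary. As in the statement of \cite[Theorem 2.5]{BBL}, we do not assert that $L/k$ is Galois. That refinement is Wedderburn's theorem that algebras of degree $3$ are cyclic.
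\end{rem}

Let $D$ be the line section given by Theorem \ref{thm:cubic}. Put $N=3D$ if $L=k$, and $N=\sum_{\sigma\in G_k/G_L}\sigma D$ otherwise. Then
\begin{equation}\label{eq:N}
N\sim 3H\quad\text{and $N$ is fixed by }G_k.
\end{equation}
We now combine $N$ with the canonical class, whose rationality plays a similar role in the descent of gonal maps in \cite{RX}.

\begin{thm}\label{thm:coprime}
If $d$ is prime to $3$, then $C$ is plane over $k$.
\end{thm}

\begin{proof}
Write $d-3=3m+\varepsilon$ with $\varepsilon=\pm1$, and let $K$ be the divisor of a non-zero differential defined over $k$. By (A) and \eqref{eq:N}, the divisor $\varepsilon(K-mN)$ is linearly equivalent to $H$ and fixed by $G_k$. Apply Lemma \ref{lem:descent}.
\end{proof}

The cocycle in the next proof is the usual Brauer obstruction of an invariant divisor class.

\begin{thm}\label{thm:brauer}
If $\Br(k)[3]=0$, then $C$ is plane over $k$.
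\end{thm}

\begin{proof}
By its definition in \eqref{eq:cocycle}, $c$ is a continuous $2$-cocycle with values in $\kb^*$. Write $3H-N=\dv g$. Then $a_\sigma=u_\sigma^3\,g/\sigma(g)$ has divisor zero, so it is constant, and
\[
c_{\sigma,\tau}^3=a_\sigma\,\sigma(a_\tau)/a_{\sigma\tau}.
\]
The class of $c$ is thus killed by $3$, and so it is trivial. Multiplying $(u_\sigma)$ by a continuous cochain with values in $\kb^*$, we may assume that $c=1$. The $T_\sigma$ now define a semilinear action on $V$ with open stabilizers. By (C) it fixes some $f\neq0$. By \eqref{eq:lift}, $G_k$ fixes $H+\dv f$, and Lemma \ref{lem:descent} applies.
\end{proof}

\begin{cor}
If $3\nmid d$ or $\Br(k)[3]=0$, then all twists of $C$ are plane over $k$.
\end{cor}

\begin{proof}
These hypotheses depend only on $k$ and $\Cb$.
\end{proof}

\section{On twists of a curve that is plane over $k$}\label{sec:twists}

From now on, $C$ is the curve $F=0$ with $F\in k[X,Y,Z]$. A twist is a curve $C'$ over $k$ with an isomorphism $\phi:\overline{C'}\to\Cb$. Sending it to the cocycle $\xi_\sigma=\phi\circ{}^\sigma\phi^{-1}$ identifies the twists, up to $k$-isomorphism, with $\mathrm H^1(G_k,\Aut(\Cb))$; see \cite[III.1.3]{Se}. By Corollary \ref{cor:unique}, $\Aut(\Cb)$ is a $G_k$-stable subgroup of $\PGL_3(\kb)$, which gives a map
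\[
\Sigma:\mathrm H^1(G_k,\Aut(\Cb))\longrightarrow \mathrm H^1(G_k,\PGL_3(\kb)).
\]
The next two statements contain \cite[Theorems 3.1 and 5.2]{BBL}. Given Corollary \ref{cor:unique} they are formal, and the arguments are essentially those of that paper.

\begin{thm}\label{thm:twists}
A twist $C'$ is plane over $k$ if and only if its image under $\Sigma$ is trivial, that is, $\xi_\sigma=M\,{}^\sigma M^{-1}$ for some $M\in\PGL_3(\kb)$ and all $\sigma\in G_k$. In that case $F(M(X,Y,Z))=0$ is a model of $C'$ over $k$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:unique}, the plane embeddings of $\overline{C'}$ are the maps $M^{-1}\phi$ with $M\in\PGL_3(\kb)$. Such a map has image $F(M(X,Y,Z))=0$. It is defined over $k$ exactly when ${}^\sigma M^{-1}\,{}^\sigma\phi=M^{-1}\phi$ for all $\sigma$, which is the equation $\xi_\sigma=M\,{}^\sigma M^{-1}$.
\end{proof}

\begin{cor}
If $\Aut(\Cb)$ consists of diagonal matrices, then every twist has a model $F(M(X,Y,Z))=0$ over $k$ with $M$ diagonal.
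\end{cor}

\begin{proof}
Write $\xi_\sigma=\diag(1,a_\sigma,b_\sigma)$. Then $a$ and $b$ are cocycles with values in $\kb^*$. By (C) in dimension one, $a_\sigma=\alpha/\sigma(\alpha)$ and $b_\sigma=\beta/\sigma(\beta)$ for some $\alpha,\beta\in\kb^*$. Take $M=\diag(1,\alpha,\beta)$.
\end{proof}

\subsection{Twists over $\Q$ with no smooth plane model over $\Q$}

We use the cocycle of \cite[Theorem 3.5]{BBL}. The norm computation below is the standard one behind the splitting criterion for cyclic algebras.

\begin{prop}\label{prop:norm}
Let $E/k$ be a cyclic cubic extension, and let $p\in k^*$ not be a norm from $E$. If the linear map $A(X,Y,Z)=(Y,Z,pX)$ preserves $C$, then some twist of $C$ is not plane over $k$.
\end{prop}

\begin{proof}
Let $\sigma$ generate $\Gal(E/k)$. The matrix $A$ has entries in $k$ and satisfies $A^3=pI$. So $\sigma\mapsto A$ defines a cocycle $\xi:G_k\to\Gal(E/k)\to\Aut(\Cb)$. Suppose that its twist is plane over $k$, and take $M$ as in Theorem \ref{thm:twists}, represented by a matrix with one entry equal to $1$. Since $\xi$ is trivial on $G_E$, this matrix lies in $\GL_3(E)$. Thus $A\,{}^\sigma M=\mu M$ for some $\mu\in E^*$. Using this relation three times gives
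\[
pM=A^3M=\mu\,\sigma(\mu)\,\sigma^2(\mu)\,M,
\]
so $p$ is a norm, a contradiction.
\end{proof}

\begin{example}
Let $E=\Q(\cos(2\pi/7))$, with Galois group $(\Z/7\Z)^*/\{\pm1\}$. A prime $p\not\equiv0,\pm1\pmod 7$ generates this group, so it is inert in $E$. Every norm then has $p$-adic valuation divisible by $3$, and $p$ is not a norm. For $m\geq2$, the map $A$ multiplies the equation of the smooth curve
\[
p^{2m}X^{3m}+p^mY^{3m}+Z^{3m}=0
\]
by $p^m$. By Proposition \ref{prop:norm}, this curve has a twist that is not plane over $\Q$. Hence Theorem \ref{thm:coprime} fails in every degree $3m\geq6$, and the cubic extension in Theorem \ref{thm:cubic} is sometimes needed. Curves of this Fermat type are used in \cite{BBL2,BB}. The proposition applies equally to the smooth sextics
\[
X^6+p^{-2}Y^6+p^{-4}Z^6+ap^{-3}(p^2X^3Y^3+pX^3Z^3+Y^3Z^3)=0
\]
of \cite[Theorem 3.5]{BBL}, whose equations $A$ multiplies by $p^2$. This recovers that theorem.
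\end{example}

\end{document}
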